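# The Gelfand–Kirillov conjecture up to finite index for the classical Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be $\mathfrak{so}(2l+1)$, $\mathfrak{sp}(2l)$ or $\mathfrak{so}(2l)$, of dimension $2N+l$, and let $D(\mathfrak g)$ be the skew field of fractions of its enveloping algebra. The Gelfand–Kirillov conjecture, that $D(\mathfrak g)$ is a Weyl skew field, is false outside type A. We prove that for these Lie algebras it is true up to finite index, with no extension of the center.

(1) $D(\mathfrak g)$ contains $N$ pairs of elements satisfying the Heisenberg relations. Together with the center they generate a Weyl skew field of index $2^{l-1}$ in types B and C, and of index $2^{l-2}$ in type D.

(2) The symbols of these elements are explicit rational Darboux functions on $\mathfrak g^*$. They come from a polarization of the generic orbits whose leaves are cut out by linear subspaces.

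(3) The tangent planes of this polarization along an orbit are all conjugate. A simple Lie algebra has a rational polarization with that property if and only if it is classical.

## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $l$ and dimension $2N+l$. Let $U(\mathfrak g)$ be its enveloping algebra, $Z(\mathfrak g)$ the center of $U(\mathfrak g)$, and $D(\mathfrak g)$ its skew field of fractions. Let $D_{N,l}$ be the skew field of fractions of the $N$-th Weyl algebra over a polynomial ring in $l$ variables.

Gelfand and Kirillov [GK-1] conjectured that $D(\mathfrak g)\cong D_{N,l}$, and proved this in type A. The classical analogue asks for rational functions on $\mathfrak g^*$ with canonical Poisson brackets which generate $\mathbb C(\mathfrak g^*)$ over the invariants. Premet [P] disproved the conjecture for simple $\mathfrak g$ outside types A, C and $G_2$. Gavrish [G] showed that it fails, together with its classical analogue, whenever $\mathfrak g$ has a simple ideal not of type A.

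Canonical variables are known to exist in extensions. By [GK-2], $D(\mathfrak g)$ becomes a Weyl skew field after a finite extension of its center. For $\mathfrak{gl}(n)$, Kostant and Wallach [KW-1], [KW-2] derive canonical variables from the Gelfand–Zeitlin system, on a covering where the eigenvalues of the leading minors are single valued. We ask instead whether a full set of canonical variables exists in $D(\mathfrak g)$ itself. Put

$$d=\begin{cases}2^{l-1}&\text{if }\mathfrak g=\mathfrak{so}(2l+1)\text{ or }\mathfrak{sp}(2l),\\ 2^{l-2}&\text{if }\mathfrak g=\mathfrak{so}(2l),\end{cases}\qquad l\ge2.\tag{0.1}$$

**Theorem 0.1.** *For $\mathfrak g$ as in (0.1) there exist $P_1,\dots,P_N,Q_1,\dots,Q_N\in D(\mathfrak g)$ with*

$$[P_i,Q_j]=\delta_{ij},\qquad [P_i,P_j]=[Q_i,Q_j]=0.\tag{0.2}$$

*The skew subfield $\mathcal W$ generated by these elements and $Z(\mathfrak g)$ is isomorphic to $D_{N,l}$, and $D(\mathfrak g)$ has dimension $d$ as a left vector space over $\mathcal W$.*

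See Theorem 3.5. Outside type A the index 1 is impossible by [G], so for $\mathfrak{so}(5)\cong\mathfrak{sp}(4)$ the index 2 is the least possible. Combined with [GK-2], the theorem shows that each of $D(\mathfrak g)$ and $D_{N,l}$ is a finite extension of a copy of the other.

**0.2.** Theorem 0.1 quantizes a construction in classical mechanics. Let $V$ be the standard $\mathfrak g$-module and identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form. Fix an isotropic vector $v\ne0$. If $v$ is cyclic for $x\in\mathfrak g$, define an involution $\sigma(x)$ of $V$ by

$$\sigma(x)\,x^kv=(-1)^kx^kv,\qquad k\ge0.\tag{0.3}$$

**Theorem 0.2.** *The map $x\mapsto(\sigma(x),x)$ identifies $\mathfrak g$ birationally with a vector bundle over a rational variety of dimension $N$. The fibers are the linear subspaces $\{x\mid \sigma x=-x\sigma\}$, and they cut the generic orbits in the leaves of a polarization. For generic $x$ the involution $\sigma(x)$ depends only on the Cartan subalgebra containing $x$.*

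See Theorem 2.2 and Proposition 1.2. Let $f_1,\dots,f_l$ generate the polynomial invariants of $\mathfrak g$.

**Theorem 0.3.** *There are $p_i,q_i\in\mathbb C(\mathfrak g^*)$, $1\le i\le N$, with canonical Poisson brackets, such that $\mathbb C(\mathfrak g^*)$ has degree $d$ over $\mathbb C(p,q,f)$. The $q_i$ are coordinates of $\sigma(x)$, and $p_i,q_i$ are the symbols of $P_i,Q_i$.*

See Theorems 2.5 and 3.2.

**0.3.** Call a polarization of the generic orbits *homogeneous* if its tangent planes at any two generic points of the same orbit are conjugate. The precise definition is in §1.3. The polarization of Theorem 0.2 is homogeneous.

**Theorem 0.4.** *A simple Lie algebra has a homogeneous rational polarization if and only if it is of type A, B, C or D.*

See Theorem 4.1. Thus the method of this paper cannot be applied to an exceptional Lie algebra. We do not decide whether the exceptional $D(\mathfrak g)$ contain Weyl subfields of finite index of some other kind. Nor do we claim that (0.1) is minimal in higher rank.

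**0.4.** The operator (0.3) is the classical device for reversing a cyclic transformation; compare [TZ] and [W]. The spaces $\{x\mid\sigma x=-x\sigma\}$ are those studied in [KR], for the split symmetric pairs. The bordered determinant in §2.3 is formula (2.59) of [KW-1], and our power of 2 comes from the sign changes that count symmetric matrices in Theorem 3.32 there.

The bimodule of §3 is the transfer bimodule of $\mathcal D$-module theory. Obtaining finiteness from a proper moment map is an idea used in [BB] and [Kn]. The elements of order 3 in §4 are those of Borel and de Siebenthal.

## 1. Preliminaries

**1.1.** Let $G$ be a connected complex reductive group whose Lie algebra $\mathfrak g$ has rank $l$ and dimension $2N+l$. Let $X$ be a homogeneous space of dimension $N+l$, and let $\mathfrak k_\sigma$ be the isotropy algebra of $\sigma\in X$. Let $\xi\mapsto\xi_X$ be the Lie algebra homomorphism from $\mathfrak g$ to vector fields on $X$. Then

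$$T^*X=\{(\sigma,x)\mid x\in\mathfrak k_\sigma^\perp\subset\mathfrak g^*\},$$

and the moment map is $\mu(\sigma,x)=x$. We normalize Poisson brackets to be symbols of commutators, so that $\mu$ is a Poisson map.

Let $Y\subset X$ be a smooth irreducible locally closed subvariety of dimension $N$, and put $\Sigma=T^*X|_Y$. Let $\mathfrak n_\sigma\subset\mathfrak k_\sigma^\perp$ be the conormal space of $Y$ at $\sigma$. The quotient of $\Sigma$ by these spaces is $T^*Y$.

We call $Y$ *admissible* if $Y$ is rational and $\mu:\Sigma\to\mathfrak g^*$ is birational. In that case we identify $\mathbb C(\Sigma)$ with $\mathbb C(\mathfrak g^*)$, and write $x\mapsto(\sigma(x),x)$ for the inverse of $\mu|_\Sigma$.

**1.2.** Let $Y$ be admissible. Let $\mathcal O$ be the local ring of $X$ at the generic point of $Y$, with maximal ideal $\mathfrak m$ and residue field $E=\mathbb C(Y)$. Choose generators $t_1,\dots,t_l$ of $\mathfrak m$, and $y_1,\dots,y_N\in\mathcal O$ whose residues generate $E$.

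The $y_i,t_j$ are étale coordinates. Let $\partial_i,\partial'_j$ be the dual derivations and $\eta_i,\tau_j$ their symbols. Let $q_i,p_i\in\mathbb C(\mathfrak g^*)$ be the restrictions of $y_i,\eta_i$ to $\Sigma$. They generate the subfield $\mathbb C(T^*Y)$.

**Proposition 1.1.** *One has $\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$.*

**Proof.** Let $J=(t_1,\dots,t_l)$ be the maximal ideal of the local ring of $T^*X$ along $\Sigma$. Then $\mu^*q_i-y_i$ and $\mu^*p_i-\eta_i$ lie in $J$. The $t_j$ Poisson commute with one another and with all $y_i,\eta_i$. Hence $\{J,J\}$, $\{J,y_i\}$ and $\{J,\eta_i\}$ lie in $J$. So the brackets of the $\mu^*p_i,\mu^*q_i$ agree on $\Sigma$ with those of the $\eta_i,y_i$. Since $\mu$ is Poisson and $\mu|_\Sigma$ is dominant, the result follows. QED

**1.3.** Let $O_x$ be the coadjoint orbit of $x$. A *rational field of Lagrangian planes* is a rational map $x\mapsto F_x$ from $\mathfrak g^*$ to the Grassmannian of $N$-planes in $\mathfrak g^*$, with $F_x$ Lagrangian in $T_xO_x$. If it is integrable we call it a *rational polarization*.

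The field is *homogeneous* if there is a dense open set $\Omega\subset\mathfrak g^*$ with the following property: whenever $x,x'\in\Omega$ lie in the same orbit, some $g\in G$ satisfies $gx=x'$ and $gF_x=F_{x'}$.

**Proposition 1.2.** *If $Y$ is admissible, then $F_x=T_xO_x\cap\mathfrak k_{\sigma(x)}^\perp$ is a homogeneous rational polarization.*

**Proof.** The generic fibers of $(q_1,\dots,q_N)$ are open subsets of the spaces $\mathfrak k_\sigma^\perp$. By Proposition 1.1 the $q_i$ commute and have independent differentials on a generic orbit. So $F$ is a polarization.

Let $\Omega$ be a dense open set of regular semisimple elements on which $F$ is defined and over which $\mu|_\Sigma$ is an isomorphism. Let $T^\circ\subset T^*X$ be the $G$-stable open set on which $d\mu$ is surjective. It contains $(\sigma(x),x)$ for all $x\in\Omega$. The image of $d\mu$ at a point is the annihilator of the isotropy algebra of that point, so all isotropy groups in $T^\circ$ are finite.

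Let $O$ be an orbit meeting $\Omega$. Then $\mu^{-1}(O)\cap T^\circ$ is smooth, of pure dimension $2(N+l)-l=\dim G$. Hence every $G$-orbit in it is open. Since $O\cap\Omega$ is connected, the points $(\sigma(x),x)$ with $x\in O\cap\Omega$ lie in a single $G$-orbit. This gives homogeneity. QED

**Example 1.3.** Let $G=GL(n)$ and let $X$ be the space of nonsingular symmetric bilinear forms on $\mathbb C^n$. Then $\mathfrak k_\sigma^\perp$ is the space of $\sigma$-self-adjoint matrices. Fix a vector $v$ and a covector $v^*$ with $v^*(v)\neq0$, and put $Y=\{\sigma\mid\sigma(v,\cdot)=v^*\}$. This is open in an affine space of dimension $N$.

A generic $x$ is self-adjoint for exactly one $\sigma\in Y$, namely

$$\sigma(x^iv,x^jv)=v^*(x^{i+j}v).$$

This is the moment form of the theory of orthogonal polynomials. Thus $Y$ is admissible. Restricting to a generic translate of $\mathfrak{sl}(n)$ by a scalar gives a homogeneous rational polarization for $\mathfrak{sl}(n)$.

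## 2. The involution attached to a cyclic vector

**2.1.** Let $l\ge2$. Let $V$ have dimension $n=2l$ or $2l+1$ and carry a nonsingular bilinear form with $(a,b)=\varepsilon(b,a)$, where $\varepsilon=\pm1$. Let $G$ be $SO(V)$ or $Sp(V)$ accordingly. For $a,b\in V$ define $a\wedge b\in\mathfrak g$ by

$$(a\wedge b)u=(a,u)\,b-\varepsilon(b,u)\,a.$$

Then

$$\operatorname{tr}\big(x\,(a\wedge b)\big)=-2(xa,b),\qquad x\in\mathfrak g.\tag{2.1}$$

Let $X$ be the variety of involutions $\sigma$ of $V$, with eigenspaces $V_+$ and $V_-$, such that

$$(\sigma a,\sigma b)=\varepsilon(a,b),\qquad\dim V_-=l.$$

If $\varepsilon=1$, the spaces $V_\pm$ are nonsingular and orthogonal to each other. If $\varepsilon=-1$, they are complementary Lagrangian subspaces. By Witt's theorem $G$ acts transitively on $X$, and

$$\mathfrak k_\sigma^\perp=\mathfrak p_\sigma:=\{x\in\mathfrak g\mid\sigma x=-x\sigma\}.$$

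For $\varepsilon=1$, an element of $\mathfrak p_\sigma$ is given by an arbitrary linear map $V_+\to V_-$. For $\varepsilon=-1$, it is given by two arbitrary symmetric forms $(xa,a')$, one on $V_+$ and one on $V_-$. In all cases $\dim X=N+l$.

Fix an isotropic vector $v\neq0$ and put

$$Y=\{\sigma\in X\mid\sigma v=v\}.\tag{2.2}$$

**Lemma 2.1.** *$Y$ is smooth, irreducible and rational, of dimension $N$.*

**Proof.** If $\varepsilon=1$, then $\sigma\in Y$ is determined by $V_-$, which may be any nonsingular $l$-dimensional subspace of $v^\perp$. So $Y$ is a nonempty open subset of a Grassmannian of dimension $l(n-1-l)=N$.

If $\varepsilon=-1$, then $V_+$ is any Lagrangian subspace containing $v$, and $V_-$ is any Lagrangian complement. So $Y$ is a bundle of affine spaces over the Lagrangian Grassmannian of $v^\perp/\mathbb Cv$. Its dimension is $l(l-1)/2+l(l+1)/2=N$. QED

**Theorem 2.2.** *The subvariety (2.2) is admissible, and the inverse of $\mu|_\Sigma$ is given by (0.3). For generic $x$, the involution $\sigma(x)$ anticommutes with the whole centralizer of $x$ in $\mathfrak g$.*

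**Proof.** Take an element of $\mathfrak g$ with distinct eigenvalues on $V$. Since $l\geq2$, there is an isotropic vector all of whose components in an eigenbasis are nonzero, and such a vector is cyclic. The group $G$ is transitive on nonzero isotropic vectors. Hence $v$ is cyclic for all $x$ in a dense open subset of $\mathfrak g$.

Let $x$ be such an element. If $\sigma\in Y$ and $x\in\mathfrak p_\sigma$, then $\sigma$ must satisfy (0.3).

Conversely, the characteristic polynomial of $x$ is even or odd. So $\sigma:\varphi(x)v\mapsto\varphi(-x)v$, where $\varphi$ runs over all polynomials, is a well defined involution. It fixes $v$ and anticommutes with $x$. Its $(-1)$-eigenspace has the basis $xv,x^3v,\dots,x^{2l-1}v$. Moreover

$$(\varphi(-x)v,\psi(-x)v)=(v,\varphi(x)\psi(-x)v)=(\varphi(-x)\psi(x)v,v)=\varepsilon\,(\varphi(x)v,\psi(x)v).$$

Thus $\sigma\in Y$. The variety $\Sigma$ is irreducible and the generic fiber of $\mu|_\Sigma$ is one point, so $\mu|_\Sigma$ is birational.

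Finally let $x'\in\mathfrak g$ commute with $x$. Then $x'=\varphi(x)$ for some $\varphi$, because $x$ is cyclic. Taking adjoints gives $\varphi(-x)=-x'$. Hence $\sigma x'\sigma=-x'$. QED

**2.2.** For $\sigma\in Y$ put $V'=V_-$ if $\varepsilon=1$, and $V'=V_+$ if $\varepsilon=-1$. In both cases $V'$ is perfectly paired with $V_-$, and $(v,V')=0$.

**Lemma 2.3.** *One has $\mathfrak n_\sigma=\{v\wedge w\mid w\in V'\}$, and the trace form vanishes identically on $\mathfrak n_\sigma$.*

**Proof.** We have $\sigma(a\wedge b)\sigma=\varepsilon\,(\sigma a\wedge\sigma b)$. Hence $w\mapsto v\wedge w$ maps $V'$ into $\mathfrak p_\sigma$, and this map is injective.

Identify $T_\sigma X$ with $\mathfrak p_\sigma$. If $\xi\in\mathfrak p_\sigma$ is tangent to $Y$, then $0=[\xi,\sigma]v=2\xi v$. By (2.1) every $v\wedge w$ is therefore conormal to $Y$. Since $Y$ has codimension $l=\dim V'$, these elements fill $\mathfrak n_\sigma$.

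For $w\in V'$ we have $(v\wedge w)v=0$. The last assertion now follows from (2.1). QED

**2.3.** Let $(\sigma,x)\in\Sigma$. Since $x$ interchanges $V_+$ and $V_-$, the operator $S=x^2|_{V'}$ satisfies

$$\det(\lambda-x)=\lambda^{n-2l}\det(\lambda^2-S).\tag{2.3}$$

Define a symmetric form on $V'$ and a vector $b\in V'$ by

$$\langle a,a'\rangle=(a,a'),\quad b=xv\quad(\varepsilon=1);\qquad\langle a,a'\rangle=(xa,a'),\quad b=v\quad(\varepsilon=-1).$$

The operator $S$ is self-adjoint for this form. Let $S_w$ be the operator obtained when $x$ is replaced by $x+v\wedge w$, where $w\in V'$. Then

$$S_w\,a=Sa-\langle b,a\rangle w-\langle w,a\rangle b,\qquad a\in V'.\tag{2.4}$$

Indeed $(v\wedge w)^2a=0$ in both cases. If $\varepsilon=1$, then $x(v\wedge w)a=-\langle w,a\rangle b$ and $(v\wedge w)xa=-\langle b,a\rangle w$. If $\varepsilon=-1$, then $(v\wedge w)a=0$ and $(v\wedge w)xa=-\langle b,a\rangle w-\langle w,a\rangle b$.

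**Lemma 2.4.** *For generic $(\sigma,x)\in\Sigma$ the form $\langle\,,\rangle$ is nonsingular, $\langle b,b\rangle\neq0$, and the compression $S'$ of $S$ to $b^\perp\subset V'$ has $l-1$ distinct eigenvalues.*

**Proof.** The conditions are open, so one example suffices. If $\varepsilon=-1$, the form can be any nonsingular symmetric form and $S$ any operator self-adjoint for it, so examples exist.

Let $\varepsilon=1$. Complete $v$ to a hyperbolic pair $v,v'$ in $V_+$, and let $V_0$ be its orthocomplement in $V_+$. Then $\dim V_0$ is $l-1$ or $l-2$. Choose $x\in\mathfrak p_\sigma$ with $b=xv$ non-isotropic, $xv'=0$, and $x|_{V_0}$ equal to a map $B:V_0\to b^\perp$. Then $S'=-BB^*$. Take $B$ diagonal in orthonormal bases, with nonzero entries whose squares are distinct. At most one eigenvalue of $S'$ is then zero, and all are distinct. QED

Let $f_j(x)$ be the coefficient of $\lambda^{n-2j}$ in $\det(\lambda-x)$, for $1\le j\le l$, except that in type D we let $f_l$ be the Pfaffian. These polynomials freely generate $S(\mathfrak g)^G$.

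**Theorem 2.5.** *The functions $p_i,q_i,f_j$ are algebraically independent, and $\mathbb C(\mathfrak g^*)$ has degree $d$ over $\mathbb C(p,q,f)$.*

**Proof.** The fibers of $\Sigma\to T^*Y$ are the affine spaces $x+\mathfrak n_\sigma$. We must show that $(f_1,\dots,f_l)$ is dominant of degree $d$ on a generic fiber.

By Lemma 2.4, $V'$ has an orthonormal basis consisting of a multiple of $b$ followed by eigenvectors of $S'$, with distinct eigenvalues $u_1,\dots,u_{l-1}$. By (2.4), the matrix of $S_w$ is $\operatorname{diag}(u_1,\dots,u_{l-1})$ bordered symmetrically by a first row $(s_0,\dots,s_{l-1})$. Furthermore $w\mapsto(s_0,\dots,s_{l-1})$ is an affine isomorphism. Now

$$\det(u-S_w)=(u-s_0)\prod_{j}(u-u_j)-\sum_{j\ge1}s_j^2\prod_{i\neq j}(u-u_i).\tag{2.5}$$

By Lagrange interpolation, every monic polynomial of degree $l$ has this form for unique values of $s_0,s_1^2,\dots,s_{l-1}^2$. So a generic one is attained at exactly $2^{l-1}$ points $w$.

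By (2.3) this proves the theorem in types B and C. In type D it shows that $(f_1,\dots,f_{l-1},f_l^2)$ has degree $2^{l-1}$. Hence $(f_1,\dots,f_l)$ has degree $2^{l-2}$. QED

## 3. The bimodule $M$ and the Weyl subfield of $D(\mathfrak g)$

**3.1.** In §§3.1–3.2, $Y\subset X$ is any admissible subvariety, and the notation is that of §1.2. Write $U=U(\mathfrak g)$, with its usual filtration $U_k$. Let $\mathcal D$ be the ring of differential operators on $\mathcal O$, and put

$$M=\mathcal D/\mathfrak m\mathcal D.$$

This is a right $U$-module by means of $\xi\mapsto\xi_X$. Let $\mathbf 1\in M$ be the class of $1$.

Left multiplication by $\mathcal O$ and by the $\partial_i$ preserves $\mathfrak m\mathcal D$. So $M$ is also a left module over

$$A=E[\partial_1,\dots,\partial_N],$$

which is a localization of the $N$-th Weyl algebra. The two actions commute. As an $A$-module, $M$ is free on the monomials $\partial'^\beta$.

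Filter $M$ by the order of differential operators, and write $\operatorname{gr}m$ for the symbol of $m$. Then $\operatorname{gr}M=E[\eta,\tau]$ is a domain with field of fractions $\mathbb C(\Sigma)=\mathbb C(\mathfrak g^*)$, and

$$\operatorname{gr}(mu)=\operatorname{gr}m\cdot\operatorname{gr}u$$

for nonzero $m\in M$ and $u\in U$. In particular $M$ is torsion free over $U$.

The module $\operatorname{gr}M$ has rank one over $S(\mathfrak g)$, but it is not finitely generated. So the corresponding statement for $M$ requires proof.

**Proposition 3.1.** *For every $m\in M$ there exist $u,u'\in U$ with $u\neq0$ and $mu=\mathbf 1u'$.*

**Proof.** Since $U$ is an Ore domain, the elements $m$ with this property form a submodule. Since $X$ is homogeneous, $M$ is generated over $U$ by the elements $e\mathbf 1$ with $e\in E$. So we may assume $m=e\mathbf 1\neq0$.

Choose an irreducible projective variety $\overline Y$ with function field $E$ on which $\sigma\mapsto\mathfrak k_\sigma$ extends to a subbundle $\mathfrak k$ of the trivial bundle with fiber $\mathfrak g$. For example, take the closure of the graph of this map to a Grassmannian. Let $\overline\Sigma\subset\overline Y\times\mathfrak g^*$ be the total space of $\mathfrak k^\perp$. The projection $\overline\Sigma\to\mathfrak g^*$ is projective and birational.

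Choose an effective Cartier divisor $C$ on $\overline Y$ such that $e$ is a section of $\mathcal O_{\overline Y}(C)$. Cover $\overline Y$ by finitely many affine open sets $\operatorname{Spec}B_i$, on each of which $\mathfrak k$ and the quotient bundle are trivial and $C$ has an equation $c_i$. Put

$$M_i=B_i\,\mathbf 1\,U\subset M.$$

We claim that the symbol of every element of $M_i$ is regular on $\overline\Sigma$ over $\operatorname{Spec}B_i$. Consider the surjection $B_i\otimes U\to M_i$ given by $b\otimes u\mapsto b\mathbf 1u$. A section $\kappa$ of $\mathfrak k$ defines a vector field that vanishes along $Y$, so this surjection kills $\kappa\,(B_i\otimes U)$.

Complete a basis of $\mathfrak k$ to a basis of $B_i\otimes\mathfrak g$ by elements $\xi_1,\dots,\xi_{N+l}$. By the Poincaré–Birkhoff–Witt theorem, $M_i$ is spanned over $B_i$ by the images of the ordered monomials in the $\xi_a$. Their symbols are the monomials in the fiber coordinates of $\overline\Sigma$, which are linearly independent over $E$. This proves the claim.

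Now put

$$M'=\{m'\in M\mid c_im'\in M_i\text{ for all }i\}.$$

This is a $U$-submodule containing $\mathbf 1$ and $e\mathbf 1$. By the claim, the symbols of its elements are global sections of the pullback of $\mathcal O_{\overline Y}(C)$ to $\overline\Sigma$. Direct images of coherent sheaves under projective morphisms are coherent ([H], III, 8.8). So these sections form a finitely generated $S(\mathfrak g)$-submodule of $\mathbb C(\mathfrak g^*)$.

Hence there is a nonzero $h\in S(\mathfrak g)$ with $h\cdot\operatorname{gr}M'\subset S(\mathfrak g)$. Since symbols are homogeneous, we may take $h$ homogeneous, say of degree $r$. The space $M'_k$ of elements of order at most $k$ then satisfies

$$\dim M'_k\le\dim U_{k+r}.$$

If $\mathbf 1U\cap e\mathbf 1U$ were zero, we would also have $\dim M'_k\ge2\dim U_k$, because $M$ is torsion free. This is impossible for large $k$. QED

**3.2.** By Proposition 3.1, $M\otimes_UD(\mathfrak g)$ is a right vector space over $D(\mathfrak g)$ with basis $\mathbf 1$. So there is an injective map of right $U$-modules

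$$j:M\to D(\mathfrak g),\qquad j(\mathbf 1)=1.$$

The left action of $A$ extends to this one-dimensional space. It therefore defines an algebra homomorphism $\iota:A\to D(\mathfrak g)$ with

$$j(am)=\iota(a)\,j(m),\qquad a\in A,\ m\in M.\tag{3.1}$$

**Theorem 3.2.** *For any admissible $Y$, the elements $P_i=\iota(\partial_i)$ and $Q_i=\iota(y_i)$ satisfy (0.2). Their symbols are $p_i$ and $q_i$.*

**Proof.** The relations hold in $A$. If $mu=\mathbf 1u'$, then $j(m)=u'u^{-1}$, which has symbol $\operatorname{gr}u'/\operatorname{gr}u=\operatorname{gr}m$. Apply this to $m=\partial_i\mathbf 1$ and $m=y_i\mathbf 1$. QED

**3.3.** From now on $Y$ is given by (2.2). To compute the index we use a second filtration of $M$, by order in the directions normal to $Y$:

$$M^{(k)}=\bigoplus_{|\beta|\le k}A\,\partial'^\beta.$$

Right multiplication by $t_j$ is $A$-linear and differentiates the monomials $\partial'^\beta$ with respect to $\partial'_j$. Hence

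$$M^{(k)}=\{m\in M\mid m\,\mathfrak m^{k+1}=0\}.\tag{3.2}$$

Say that an element of $\mathcal D$ has *normal order* at most $\delta$ if right multiplication by it maps $M^{(k)}$ into $M^{(k+\delta)}$ for all $k$.

**Lemma 3.3.** *Functions have normal order at most $0$, and elements of $\mathfrak m$ have normal order at most $-1$. Vector fields have normal order at most $1$, and those tangent to $Y$ have normal order at most $0$.*

**Proof.** For functions this is clear from (3.2). For a vector field $\xi$ and $c\in\mathcal O$ we have $(m\xi)c=(mc)\xi+m\,\xi(c)$. Always $\xi(\mathfrak m^{k+2})\subset\mathfrak m^{k+1}$. If $\xi$ is tangent to $Y$, then also $\xi(\mathfrak m^{k+1})\subset\mathfrak m^{k+1}$. Now use (3.2). QED

Let $z_j\in Z(\mathfrak g)$ be the symmetrization of $f_j$, so that $Z(\mathfrak g)=\mathbb C[z_1,\dots,z_l]$. Put $\delta_1=1$ and $\delta_j=2$ for $j>1$, except that $\delta_l=1$ in type D. Then

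$$\delta_1\cdots\delta_l=d.\tag{3.3}$$

**Lemma 3.4.** *The element $z_j$ has normal order at most $\delta_j$.*

**Proof.** Choose a basis $v_1,\dots,v_n$ of $V$ whose first $n-1$ members span $v^\perp$, and put $\xi_{ab}=v_a\wedge v_b$. If $a,b<n$, then $\xi_{ab}v=0$. The stabilizer of $v$ preserves $Y$, so these $\xi_{ab}$ are tangent to $Y$.

Regard the $\xi_{ab}$ as linear functions of $x$. By (2.1), $\det(\lambda-x)$ is a constant multiple of the determinant of the matrix with entries

$$\lambda(v_a,v_b)+\tfrac12\xi_{ab}.$$

Each term of a determinant contains one entry from the last row and one from the last column. So each coefficient of $\det(\lambda-x)$ is a linear combination of products of the $\xi_{ab}$ in which at most two factors carry the index $n$. For the Pfaffian, at most one factor does.

Symmetrization replaces such a product by the average of its reorderings. By Lemma 3.3, every $z_j$ therefore has normal order at most 2, and the symmetrized Pfaffian has normal order at most 1.

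It remains to treat $z_1$. It acts as a second order operator, whose principal symbol is a multiple of $\operatorname{tr}x^2$. By Lemma 2.3 this symbol vanishes on the conormal spaces of $Y$. So, when $z_1$ is written in the coordinates of §1.2, the coefficient of each $\partial'_i\partial'_j$ lies in $\mathfrak m$. All other terms contain at most one factor $\partial'_j$, and the $\partial_i$ are tangent to $Y$. By Lemma 3.3, $z_1$ has normal order at most 1. QED

**3.4.** Put $R=A\otimes Z(\mathfrak g)$. This is a Noetherian domain with skew field of fractions $D_{N,l}$. It acts on $M$ by $(a\otimes z)m=amz$.

**Theorem 3.5.** *The map $a\otimes z\mapsto\iota(a)z$ embeds $R$ in $D(\mathfrak g)$. The skew subfield $\mathcal W\cong D_{N,l}$ generated by its image has left index $d$ in $D(\mathfrak g)$.*

**Proof.** Filter $R$ by total order, so that $\operatorname{gr}R=E[\eta]\otimes S(\mathfrak g)^G$. By Theorem 2.5 the map $\operatorname{gr}R\to\operatorname{gr}M$ is injective, and the extension of fraction fields has degree $d$. In particular $r\mapsto r\mathbf 1$ is injective on $R$. By (3.1), $R$ embeds in $D(\mathfrak g)$, and hence so does its skew field of fractions.

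We show next that $M$ has rank $d$ over $R$. Choose $d$ homogeneous elements of $\operatorname{gr}M$ that are linearly independent over $\operatorname{gr}R$. Lifts of them to $M$ are linearly independent over $R$, since the top order part of a relation would be a relation among the symbols. So the rank is at least $d$.

Conversely, let $m_1,\dots,m_s\in M^{(k_0)}$ be linearly independent over $R$. The elements

$$m_i\,z_1^{\beta_1}\cdots z_l^{\beta_l},\qquad\beta_1\delta_1+\dots+\beta_l\delta_l\le k,$$

are then linearly independent over $A$. By Lemma 3.4 they lie in $M^{(k+k_0)}$. By (3.3) their number is asymptotic to $s\,k^l/(l!\,d)$ as $k\to\infty$. On the other hand $M^{(k+k_0)}$ is free over the Ore domain $A$, of rank $\binom{k+k_0+l}{l}\sim k^l/l!$. Hence $s\le d$.

It follows that $\mathcal W\,j(M)$ is a left $\mathcal W$-subspace of $D(\mathfrak g)$ of dimension $d$. It contains 1 and is stable under right multiplication by $U$. Right multiplication by a nonzero $u\in U$ is an injective $\mathcal W$-linear endomorphism of this finite dimensional space, so it is bijective. The space is therefore stable under right multiplication by $u^{-1}$ as well. Hence it is all of $D(\mathfrak g)$. QED

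## 4. Homogeneous polarizations and the exceptional Lie algebras

**4.1.** Let $\mathfrak g$ be simple and let $G$ be its adjoint group. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form.

**Theorem 4.1.** *If $\mathfrak g$ is classical, it has a homogeneous rational polarization. If $\mathfrak g$ is exceptional, it has no homogeneous rational field of Lagrangian planes, integrable or not. In particular, no homogeneous space of an exceptional group contains an admissible subvariety.*

The first statement follows from Proposition 1.2, Example 1.3 and Theorem 2.2. The third follows from the second by Proposition 1.2. To prove the second, assume that $\mathfrak g$ is exceptional and that $F$ is a homogeneous rational field of Lagrangian planes.

Fix a maximal torus $T$, with Lie algebra $\mathfrak h$, root system $\Phi$ and Weyl group $W$. Let $\mathfrak r$ be the sum of the root spaces. For regular $\lambda\in\mathfrak h$ we have $T_\lambda O_\lambda=\mathfrak r$, and the symplectic form pairs $\mathfrak g_\alpha$ with $\mathfrak g_{-\alpha}$. For generic $(g,\lambda)\in G\times\mathfrak h$ put

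$$\Lambda(g,\lambda)=g^{-1}F_{g\lambda}.$$

This is a Lagrangian subspace of $\mathfrak r$. If $\dot w$ normalizes $T$ and represents $w\in W$, then

$$\Lambda(g\dot w^{-1},w\lambda)=\dot w\,\Lambda(g,\lambda).\tag{4.1}$$

Homogeneity says that, for fixed generic $\lambda$, the spaces $\Lambda(g,\lambda)$ with $g$ generic lie in one $T$-orbit.

Take Plücker coordinates $\pi_I$ of $\Lambda$ with respect to a basis of root vectors. They are rational functions on $G\times\mathfrak h$, determined up to a common factor and indexed by the $N$-element subsets $I\subset\Phi$. Retain only those $I$ for which $\pi_I$ is not identically zero. By (4.1), $W$ permutes these subsets.

For a family of integers $a=(a_I)$ with sum zero, put

$$\pi^a=\prod_I\pi_I^{a_I},\qquad\chi_a=\sum_Ia_I\sum_{\alpha\in I}\alpha.$$

The $\chi_a$ form a $W$-stable group $\Xi$ of characters of $T$. By homogeneity,

$$\chi_a=0\ \Longrightarrow\ \pi^a(g,\lambda)\text{ is independent of }g.\tag{4.2}$$

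By (4.1), for $t\in T$ and some nonzero constant $c=c(a,\dot w)$,

$$\pi^a(gt,\lambda)=\chi_a(t)^{-1}\pi^a(g,\lambda),\qquad\pi^{wa}(g\dot w^{-1},w\lambda)=c\,\pi^a(g,\lambda).\tag{4.3}$$

**4.2.** In each exceptional root system, some simple root $\beta$ has coefficient 3 in the highest root. Let $\gamma:\mathbb C^\times\to T$ be the corresponding fundamental coweight. Let $\zeta$ be a primitive cube root of unity, and put $\theta=\gamma(\zeta)$. Then $\beta(\theta)=\zeta$.

Let $L$ be the identity component of the centralizer of $\theta$. Its roots include the highest root and all simple roots other than $\beta$. So $L$ is semisimple of rank $l$, and its Weyl group $W_L$ fixes no nonzero vector of $\mathfrak h^*$.

**Lemma 4.2.** *Every $\chi\in\Xi$ satisfies $\chi(\theta)=1$.*

**Proof.** Choose a point $(g_0,\lambda_0)$ at which all retained $\pi_I$ are defined and nonzero. Then

$$\phi_a(s,k,\lambda)=\pi^a(g_0\gamma(s)k,\lambda)$$

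is a nonzero rational function on $\mathbb C^\times\times L\times\mathfrak h$. Let $\nu(a)$ be its order at $s=0$. This is additive in $a$. By (4.2) it vanishes when $\chi_a=0$, so $\nu$ is a linear function on $\Xi$.

Let $w\in W_L$ and choose $\dot w\in L$. By (4.3),

$$\phi_{wa}(s,k\dot w^{-1},w\lambda)=c\,\phi_a(s,k,\lambda).$$

Hence $\nu$ is $W_L$-invariant. Averaging over $W_L$ gives $\nu=0$.

Since $\theta$ commutes with $L$, (4.3) also gives

$$\phi_a(\zeta s,k,\lambda)=\chi_a(\theta)^{-1}\phi_a(s,k,\lambda).$$

As $\nu(a)=0$, the coefficient of $s^0$ in $\phi_a$ is nonzero. Comparing this coefficient on the two sides gives $\chi_a(\theta)=1$. QED

**Proof of Theorem 4.1.** Let $\chi\in\Xi$. Applying Lemma 4.2 to $\chi$ and to $s_\beta\chi=\chi-\langle\chi,\beta^\vee\rangle\beta$ shows that 3 divides $\langle\chi,\beta^\vee\rangle$. Hence $\theta'=\beta^\vee(\zeta)$ multiplies all retained Plücker coordinates by the same scalar. So $\theta'$ preserves $\Lambda(g,\lambda)$.

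Let $\mathfrak r_j$ be the $\zeta^j$-eigenspace of $\theta'$ in $\mathfrak r$, for $j=0,\pm1$. Let $d_j$ be the generic dimension of $\Lambda\cap\mathfrak r_j$. The symplectic form pairs $\mathfrak r_1$ with $\mathfrak r_{-1}$, and $\mathfrak r_0$ with itself. Since $\Lambda$ is Lagrangian and $\theta'$-stable,

$$d_1+d_{-1}=\dim\mathfrak r_1.$$

A representative of $s_\beta$ interchanges $\mathfrak r_1$ and $\mathfrak r_{-1}$. By (4.1) and the irreducibility of $G\times\mathfrak h$, we get $d_1=d_{-1}$. Thus $\dim\mathfrak r_1$ is even.

On the other hand, $\dim\mathfrak r_1$ is the number of roots $\alpha$ with $\langle\alpha,\beta^\vee\rangle\equiv1\pmod3$. The involution $\alpha\mapsto-s_\beta\alpha$ preserves this set. Its fixed roots are $\pm\beta$, and only $-\beta$ belongs to the set. So $\dim\mathfrak r_1$ is odd, a contradiction. QED
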